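# Bimolecular mass-action networks compute every semialgebraic function at input-independent speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Joshi showed that mass-action networks can evaluate arithmetic expressions at a speed independent of the input. Their networks use reactions with five or more reactants, some concentrations tend to infinity, and each $m$th root of zero divides the guaranteed speed by $m$. They asked whether these three defects can be removed. We remove all three at once, and we extend the theorem from arithmetic expressions to all semialgebraic functions, including discontinuous ones. This class is exactly the class of functions computable with bounded solutions from arbitrary initial states. We also prove a lower bound: when all species converge, fast subtraction and fast root extraction are impossible with concentrations bounded uniformly in the input.

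## 1. Introduction

### 1.1 The model

The *input species* of a mass-action network act only as catalysts. Their concentrations are prescribed continuous nonnegative functions of time, which may be constants or outputs of another network. A real input $a_i$ is a difference $a_i^+-a_i^-$ of two input concentrations. An input held in a single species is the case $a_i^-=0$. A network is *bimolecular* if every reaction has at most two reactant molecules.

As in [1], a function $u(t)$ converges to $u^*$ *at rate at least* $\rho\in(0,\infty]$ if
$$|u(t)-u^*|=O(e^{-\gamma t})\qquad\text{for every }\gamma<\rho .$$
The rate of convergence of the output is the *speed* of the computation.

A set is *semialgebraic* if it is a finite Boolean combination of sets $\{P>0\}$, where each $P$ is a polynomial with rational coefficients. A function is semialgebraic if its graph is; it need not be continuous. We use the Tarski–Seidenberg theorem [3]: a set defined from such inequalities by Boolean operations and quantifiers over $\mathbb R$ is semialgebraic.

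### 1.2 Previous results

Buisman et al. [4] computed arithmetic operations as steady states. Anderson and Joshi [1] gave gates with input-independent speed for identification, inversion, $m$th roots, addition, multiplication, absolute difference, rectified subtraction and partial real inversion. Their main theorem and its two corollaries say the following.

> With unit rate constants and constant inputs, a finite composition of these gates has speed at least $1$ if it takes no root of zero. If it takes roots of zero of orders $m_1,\dots,m_p$, it has speed at least $1/(m_1\cdots m_p)$.

Their subtraction gates use five reactants, and their $m$th root gate uses $m+2$. An auxiliary concentration tends to infinity when equal numbers are subtracted or a root of zero is taken. Among the open questions in [1] are these.

1. Do bimolecular reactions suffice?
2. Can subtraction be done at input-independent speed with no variable growing without bound?
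3. Can the slowdown at a root of zero be removed?
4. Can one build a zero detector or an equality detector?

To my knowledge, the theorem of [1] is still the best speed guarantee for general composite arithmetic. The closest related results are as follows.

- Hemery and Fages [8] characterize the functions that a network can stabilize as the real algebraic functions. Their characterization concerns convergence from a basin of initial states and does not assert an input-independent rate.
- The standard reduction to bimolecular reactions (see [6]) introduces a species for each of a set of monomials, and these species need exactly matched initial values.
- Chen and Huang [5] make polynomial initial value problems bounded by a time change. This uses prescribed initial values and allows a polynomial slowdown.
- Fan, Gao, He and Chen [7] bound the speed from below by the spectral gap at a stable equilibrium. That gap generally depends on the input.
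- Anderson, Joshi and Nguyen [2] extend [1] in a different direction, to exponentials and logarithms.

### 1.3 New results

**Theorem A.** *Let $f:\mathbb R^n\to\mathbb R$ be semialgebraic. There is a bimolecular network, with all rate constants equal to $1$ and with distinguished species $Y^\pm,X^\pm,Z^\pm$, that has the following property. Suppose the input concentrations converge and $a(t)\to a^*$ at rate at least $\rho>0$. Then, for every nonnegative initial state:*

*(a) the solution exists for all $t\ge0$, and every concentration converges to a finite limit;*

*(b) $y^+-y^-\to f(a^*)$ at rate at least $\min\{\rho,1\}$;*

*(c) if $z^+(0),z^-(0)>0$, then $x^\pm\to\max\{\pm f(a^*),0\}$ at rate at least $\min\{\rho,1\}$.*

A function on a semialgebraic subset of $\mathbb R^n$ is covered by extending it by zero. Real parameters can be supplied as extra inputs. Part (c) gives the output format of [1], in which a nonnegative answer is the concentration of one species.

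Every gate of [1] computes a semialgebraic function, and so do the tests $a=0$, $a=b$ and $a<b$. Apply Theorem A once to each of these operations. Induction along a circuit then gives the following strengthening of the main theorem of [1], which answers questions 1–4 simultaneously.

**Corollary.** *There is a fixed library of bimolecular, unit-rate gates for the operations of [1] and for zero, equality and order tests, with the following property. Consider any finite feed-forward circuit of these gates, with a positive initial state and inputs converging at rate at least $\rho>0$. All concentrations converge, and every gate output converges to its correct value at rate at least $\min\{\rho,1\}$. For constant inputs the speed is at least $1$, however many roots of zero occur.*

This gain cannot be obtained by rescaling time. On the input $a(t)=e^{-t}$, the square-root gate of [1] has speed $1/2$ however much it is sped up, whereas ours has speed at least $1$. Theorem A also covers functions that are not expressible by radicals, such as the largest real root of a monic quintic.

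The class of functions cannot be enlarged, and part (c) needs some positivity assumption.

**Theorem B.** *Consider mass-action networks of any molecularity, with constant inputs.*

*(a) Let $D\subset\mathbb R^n_{\ge0}$ be semialgebraic and let $f:D\to\mathbb R$. Suppose that, in some network with rational rate constants, the solution is bounded and $y^+-y^-\to f(a)$ for every $a\in D$ and every nonnegative initial state. Then $f$ is semialgebraic.*

*(b) No network with bounded solutions has a species that converges to $\max\{a-b,0\}$ for all $a,b>0$ and all nonnegative initial states.*

Thus a function that can be computed at all in the sense of Theorem B(a) can be computed by a bimolecular network at speed at least $1$.

The limits in Theorem A(a) depend on the input. The next theorem shows that they cannot in general be bounded uniformly, even over a bounded set of inputs.

**Theorem C.** *Consider a mass-action network with $N$ non-input species and at most $m\ge2$ reactants per reaction. There is a constant $C$, depending only on the network and its rate constants, with the following property.*

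*Let $f$ be $C^1$ on an open set $U\subset\mathbb R^n_{>0}$, let $\Omega\subset U\times\mathbb R^N_{>0}$ be open, and let $0<\sigma<\infty$ and $M\ge1$. Suppose that for every $(a,z_0)\in\Omega$:*

- *the solution with constant input $a$ and initial state $z_0$ converges;*
- *the inputs and the limiting concentrations are at most $M$;*
- *a fixed species $X$ converges to $f(a)$ at rate at least $\sigma$.*

*Then, for every $(a,z_0)\in\Omega$,*
$$\sum_i|\partial_if(a)|\le\Lambda,\qquad \sum_i a_i|\partial_if(a)|\le\Lambda f(a),\qquad\text{where }\Lambda=\Big(1+\frac{CM^{m-1}}{\sigma}\Big)^N .$$

For example, fix a network, a speed $\sigma$ and a nonempty open set of initial states, and let $\delta\to0$.

- Computing $a-b$ for $1<b<2$ and $\delta<a-b<2\delta$ requires $M\ge c\,\delta^{-1/(N(m-1))}$.
- Computing $a^{1/k}$, with $k\ge2$, for $\delta<a<2\delta$ requires $M\ge c\,\delta^{-(1-1/k)/(N(m-1))}$.

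So question 2 has a positive answer as posed, while its uniform version has a negative answer for convergent networks.

### 1.4 Method

Auxiliary species are allowed to converge slowly, provided their slow motion cancels in the output. For a constant $a>0$, consider the bimolecular system
$$\dot v=1-av,\qquad \dot\alpha=v-\alpha,\qquad \dot\beta=av-\beta,\qquad \dot y=\alpha-\beta y .$$
When $a$ is small, $v,\alpha,\beta$ converge slowly. However, $\beta-a\alpha$ is a constant multiple of $e^{-t}$ and $\beta\to1$, so $y\to1/a$ at rate at least $1$. A variant of this system also detects zero.

We then build a globally convergent root finder. It is accelerated by an input-dependent factor that the network computes for itself.

Several ingredients are standard: differences of species with annihilation [6, 9], the acceleration of bimolecular systems by scaling concentrations (see [10]), the separation of real roots by roots of derivatives [3], and invariant cones near an equilibrium. Theorem B(a) is a variant of the elimination argument in [8].

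## 2. Signals

In Sections 2–5 all networks are bimolecular with unit rate constants. Fix $\theta\in(0,1]$; no network will depend on $\theta$.

Call a function *fast* if it converges at rate at least $\theta$, and *negligible* if it is fast with limit $0$. Sums and products of fast functions are fast. The product of a negligible function and a bounded function is negligible. We write $u^*$ for the limit of $u$.

We use the following **comparison principle**, which follows from variation of constants. Suppose $V\ge0$ is locally Lipschitz, $\lambda>0$, and $\dot V\le-\lambda V+\delta(t)$ for almost all large $t$. Then $\limsup V\le\lambda^{-1}\limsup|\delta|$. If $\delta\to0$ at rate at least $\rho$, then $V\to0$ at rate at least $\min\{\rho,\lambda\}$.

**Lemma 1.** *Let $\dot z=p-qz$, where $p$ and $q$ are continuous functions of time.*

*(a) If $p\to p^*$ and $q\to q^*>0$, then $z\to z^*=p^*/q^*$. If also $q^*\ge1$ and $p-z^*q$ is negligible, then $z$ is fast.*

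*(b) If $p$ and $q$ are negligible, then $z$ converges.*

*Proof.* For (a), the error $e=z-z^*$ satisfies $\dot e=(p-z^*q)-qe$. Apply the comparison principle to $|e|$ with arbitrary $\lambda\in(0,q^*)$. For (b), the functions $p$ and $q$ are absolutely integrable, so
$$z(t)=e^{-\int_0^tq}\Big(z(0)+\int_0^tp(s)\,e^{\int_0^sq}\,ds\Big)$$
converges. ∎

Note that part (a) does not require $p$ or $q$ to be fast.

We now implement this equation by reactions. Let $p$ be an integer polynomial of degree at most two in the concentrations of other species. Let $q$ be either $1$ or a difference $q^+-q^-$ of concentrations of two other species, where $q^-$ may be absent.

If $p$ has nonnegative coefficients, then $\dot z=p-qz$ is realized by one species $Z$ and the following reactions:

- $\Gamma\to\Gamma+cZ$ for each monomial of $p$, where $c$ is its coefficient and $\Gamma$ is the corresponding complex;
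- $Z\to0$ if $q=1$, and otherwise $Q^++Z\to Q^+$ and $Q^-+Z\to Q^-+2Z$.

For general $p$, write $p=p^+-p^-$ with nonnegative integer coefficients. Use two species with reactions of the same kinds, and add $Z^++Z^-\to0$, to obtain
$$\dot z^\pm=1+p^\pm-qz^\pm-z^+z^-. \tag{1}$$
The difference $z=z^+-z^-$ satisfies $\dot z=p-qz$ exactly. In both constructions, the species occurring in $p$ and $q$ act only as catalysts.

**Lemma 2.** *In (1), if the concentrations occurring in $p,q$ are bounded on a bounded time interval, then so are $z^\pm$. If those concentrations converge as $t\to\infty$ and $z$ converges, then $z^\pm$ converge.*

*Proof.* The first statement follows from $z^\pm\ge0$ and $\dot z^\pm\le1+p^\pm+|q|z^\pm$. For the second, substitute $z^-=z^+-z$:
$$\dot z^+=1+p^++(z-q)z^+-(z^+)^2 .$$
The coefficients of this quadratic in $z^+$ converge. The limiting quadratic has positive constant term, so it has a unique positive root $\zeta$. It is positive on $[0,\zeta)$ and negative on $(\zeta,\infty)$.

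For each $\eta\in(0,\zeta)$ there is therefore $c>0$ such that, for all large $t$, we have $\dot z^+\ge c$ when $z^+\le\zeta-\eta$ and $\dot z^+\le-c$ when $z^+\ge\zeta+\eta$. Hence $z^+\to\zeta$, and $z^-$ converges too. ∎

A *signal* is a convergent concentration, or a difference of two convergent concentrations. For an integer polynomial $p$ of degree at most two in signals, let $L[p]$ denote a new variable satisfying $\dot z=p-z$, implemented by (1). By Lemmas 1 and 2, $L[p]$ is a signal with limit $p^*$, and it is fast if $p$ is fast.

Call $f:\mathbb R^n\to\mathbb R$ *realizable* if some network has the following property. For all fast input signals $a_1,\dots,a_n$ and every nonnegative initial state, the solution is global, all concentrations converge, and a designated output signal is fast with limit $f(a^*)$.

Inputs are catalysts, so connecting networks in series does not affect the upstream ones. Hence realizable functions are closed under composition. We let each network begin by copying its inputs with $L$, so that connecting networks never creates the same reaction twice. The signals $L[1]$, $L[u\pm v]$ and $L[uv]$ show that all integer polynomials are realizable.

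## 3. Inversion and zero detection

Put $u^\dagger=1/u$ for $u\ne0$, and $0^\dagger=0$.

**Lemma 3.** *(a) The function $u\mapsto u^\dagger$ is realizable.*

*(b) There is a network that converts any fast signal $u$ with $u^*>0$ into a single species whose concentration is fast with limit $u^*$. It works from every nonnegative initial state, and all its concentrations converge.*

*Proof.* (a) Using (1), define successively
$$\dot v=u-L[u^2]\,v,\qquad g=L\big[v\,L[uv]\big],$$
$$\alpha=L[g],\qquad\beta=L[ug],\qquad\dot y=\alpha-\beta y .$$
The output is $L\big[y\,L[uy]\big]$. By Lemma 2, the solution is global, and all concentrations converge provided each of these differences converges.

Suppose $u^*\ne0$. Lemma 1(a) gives $v\to1/u^*$. Hence $g,\alpha\to1/u^*$ and $\beta\to1$. The function $\Delta=\beta-u^*\alpha$ satisfies
$$\dot\Delta=(u-u^*)g-\Delta .$$
Since $g$ is bounded, $\Delta$ is negligible. So $\alpha-\beta/u^*=-\Delta/u^*$ is negligible, and Lemma 1(a) shows that $y$ is fast with limit $1/u^*$. The output is therefore fast with limit $u^*(1/u^*)^2=1/u^*$.

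Suppose $u^*=0$. Then $u$ and $L[u^2]$ are negligible, so $v$ converges by Lemma 1(b). It follows in turn that $L[uv]$, $g$, $\alpha$ and $\beta$ are negligible. By Lemma 1(b) again, $y$ converges. Hence $L[uy]$ and the output are negligible.

(b) Use single species $v,\alpha,y$ and a signal $\beta$, with
$$\dot v=1-uv,\qquad\dot\alpha=v-\alpha,\qquad\beta=L[uv],\qquad\dot y=\alpha-\beta y .$$
Single species suffice because the production terms $1,v,\alpha$ have nonnegative coefficients. Since $u^*>0$, we have $v\to1/u^*$. The first case of (a), with $g=v$, shows that $y$ is fast with limit $1/u^*$. Two such networks in series prove (b). ∎

In particular, the zero test $1-uu^\dagger$ is realizable. So is the quotient of two realizable functions whose denominator never vanishes.

## 4. A globally convergent root finder

Call a real polynomial $P$ *good* if $P(0)<0<P(1)$ and $P$ is convex or concave on $[0,1]$.

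**Lemma 4.** *Let $d\ge1$, and let $c_0,\dots,c_d:\mathbb R^n\to\mathbb R$ be realizable. Suppose that $P_a(w)=\sum_jc_j(a)w^j$ is good for every $a$. Then $P_a$ has a unique root $r(a)\in(0,1)$, and $r$ is realizable.*

*Proof.* **Step 1: parameters.** By Lemma 3 we may divide by $P_a(1)$ and assume $P_a(1)=1$. We omit $a$ from the notation. Define polynomials $R$ and $H_j$ by
$$P(w)=w-(1-w)R(w),\qquad R(w)=\sum_{j=0}^{d-1}R_jw^j,\qquad H_j(w)=\sum_{i=j}^{d-1}R_iw^{i-j}.$$
The $R_j$ are partial sums of the coefficients of $w-P(w)$, and $R_0=-P(0)>0$. Also $H_0=R$, $H_d=0$ and $H_j=R_j+wH_{j+1}$. Set
$$\mu=\frac{R_0}{1+R_0},\quad B=d\sum_{j=0}^{d-1}(1+R_j^2),\quad K=2\cdot4^dB,\quad\varepsilon=\frac{\mu}{8K^2},\quad\kappa=\frac{4K}{\varepsilon\mu^2}.$$
These are positive realizable functions of $a$. They satisfy $\varepsilon K\le1/8$ and $1/\kappa\le1/8$. On $[0,1]$ we have $|H_j|,|H_j'|\le B$ and $|P'|\le1+2B\le K$.

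Let $r\in(0,1)$ be a root of $P$. By convexity or concavity, the chord slope $P(w)/(w-r)$ is monotone on $[0,1]$. Its values at the endpoints are $R_0/r\ge\mu$ and $1/(1-r)\ge\mu$. Thus
$$\mu\le\frac{P(w)}{w-r}\le K\qquad(w\in[0,1],\ w\ne r). \tag{2}$$
In particular, the root is unique.

**Step 2: the network.** From now on, all parameters are evaluated at $a^*$. Upstream networks supply fast signals $b_j$ with limits $\kappa^2\varepsilon R_j$. By Lemma 3(b), they also supply single species $k$ and $b$ that are fast with limits $\kappa$ and $\kappa^2\varepsilon$.

Add single species $\hat s,\hat w$ and differences $\hat h_0,\dots,\hat h_{d-1}$, the latter implemented by (1). With $\hat h_d=0$, their equations are
$$\frac{d\hat s}{dt}=b-\hat h_0\hat s,\qquad\frac{d\hat w}{dt}=k^2-(k+\hat s)\hat w,\qquad\frac{d\hat h_j}{dt}=b_j+\hat w\hat h_{j+1}-k\hat h_j .$$
All reactions are of the kinds in Section 2; the species $\hat w$ has two catalysed decay reactions.

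We have $\hat w(t)\le\hat w(0)+\int_0^tk^2$. On a bounded time interval, Lemma 2 then bounds the species representing $\hat h_{d-1},\dots,\hat h_0$ in turn. Finally, $\hat s$ solves a linear equation with bounded coefficients. So the solution is global.

**Step 3: rescaling.** Put $\tau=\kappa t$ and $(s,w,h_j)=(\hat s,\hat w,\hat h_j)/\kappa$. For the rest of this proof, a dot means $d/d\tau$. The symbol $\delta$ denotes a function, possibly different at each occurrence, that tends to $0$ at rate at least $\theta/\kappa$ in $\tau$.

Since $k/\kappa\to1$ and $s\ge0$, comparison gives $\limsup w\le1$. We consider only times after which $w\le2$. Comparison also shows that $h_{d-1},\dots,h_0$ are bounded. Therefore
$$\dot s=\varepsilon-h_0s+\delta,\qquad\dot w=1-(1+s)w+\delta,\qquad\dot h_j=\varepsilon R_j+wh_{j+1}-h_j+\delta .$$
Define
$$W=\frac1{1+s}\in(0,1],\qquad e=w-W,\qquad e_j=h_j-\varepsilon H_j(W),$$
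so that $e_d=0$. Using $sW=1-W$ and $H_j=R_j+WH_{j+1}$, we obtain
$$\dot W=-W\big(\varepsilon P(W)-(1-W)e_0+\delta\big), \tag{3}$$
$$\dot e=-(1+s)e-\dot W+\delta,$$
$$\dot e_j=-e_j+we_{j+1}+\varepsilon H_{j+1}(W)\,e-\varepsilon H_j'(W)\,\dot W+\delta .$$

**Step 4: two differential inequalities.** Let
$$\xi=|W-r|,\qquad E=\sum_{j=0}^{d-1}4^j|e_j|+4^d\varepsilon B|e| .$$
The inequalities below hold almost everywhere. From (2) and (3),
$$\dot\xi\le-\varepsilon\mu W\xi+E+\delta,\qquad|\dot W|\le\varepsilon KW\xi+E+\delta. \tag{4}$$
The equations for $e$ and $e_j$ give
$$\tfrac{d}{d\tau}|e|\le-|e|+|\dot W|+\delta,\qquad\tfrac{d}{d\tau}|e_j|\le-|e_j|+2|e_{j+1}|+\varepsilon B\big(|e|+|\dot W|\big)+\delta .$$
Add these with the weights in $E$, and use $\sum_{j<d}4^j\le4^d/3$. The result is
$$\dot E\le-\tfrac12E+\varepsilon K|\dot W|+\delta .$$
Now insert (4), together with $\varepsilon K\le1/8$ and $\varepsilon K^2=\mu/8$:
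$$\dot E\le-\tfrac38E+\tfrac18\varepsilon\mu W\xi+\delta. \tag{5}$$

**Step 5: $W$ stays away from zero.** Since $W\xi\le1$, inequality (5) gives $\limsup E\le\varepsilon\mu/3$. Let $\omega=\mu/(2K)$. If $W\le\omega$, then
$$P(W)\le P(0)+K\omega\le-\mu/2 .$$
By (3), for all large $\tau$ the condition $W\le\omega$ therefore implies $\dot W\ge\varepsilon\mu W/7$. As $W>0$, it follows that $W\ge\omega$ for all large $\tau$.

**Step 6: convergence.** Let $V=\xi+4E$. By (4) and (5), for large $\tau$,
$$\dot V\le-\tfrac12\varepsilon\mu\omega\,\xi-\tfrac12E+\delta\le-V/\kappa+\delta ,$$
because $\varepsilon\mu\omega/2=1/\kappa\le1/8$. So $V\to0$ at rate at least $\theta/\kappa$ in $\tau$, which is rate at least $\theta$ in $t$.

Consequently $\hat w$ is fast with limit $\kappa r$. Also $s\to1/r-1$ and $h_j\to\varepsilon H_j(r)$. Lemma 2, applied for $j=d-1,\dots,0$, shows that all the remaining concentrations converge. Multiplying $\hat w$ by a fast signal with limit $1/\kappa$ gives the required output. ∎

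## 5. Proof of Theorem A

**Lemma 5.** *The indicator function of every semialgebraic set is realizable.*

*Proof.* For real $u$, put $\tilde u=u+1-uu^\dagger$ and $v=\tilde u/(1+\tilde u^2)$. Then $0<|v|\le1/2$, so the polynomial $w^2-v^2$ is always good. By Lemma 4, $|v|$ is a realizable function of $u$. Hence so are
$$\operatorname{sgn}u=uu^\dagger\frac{v}{|v|}\qquad\text{and}\qquad\mathbf 1_{u>0}=\tfrac12\big((\operatorname{sgn}u)^2+\operatorname{sgn}u\big).$$
Compose the latter with polynomials. Complements and intersections of sets correspond to $1-\chi$ and to products of indicators. ∎

**Lemma 6.** *For each $d\ge0$ there is a finite list of realizable functions of $(c_0,\dots,c_d)$ with the following property. Whenever $P(y)=\sum_jc_jy^j$ is not the zero polynomial, every real root of $P$ is among their values.*

*Proof.* We use induction on $d$. For $d=0$, take the empty list.

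For $d\ge1$, let $T$ consist of the list for $P'$, the list for $P''$ if $d\ge2$, and the two functions
$$\pm\Big(2+\sum_{i,j}(c_ic_j^\dagger)^2\Big).$$
By Cauchy's bound, all real roots of a nonzero $P$ lie strictly between the last two values.

For each ordered pair $(\alpha,\beta)$ from $T$, put $P_{\alpha\beta}(w)=P(\alpha+(\beta-\alpha)w)$. Let $\chi$ be $1$ if this polynomial is good and $0$ otherwise. By Tarski–Seidenberg, goodness is a semialgebraic condition on the coefficients, so $\chi$ is realizable by Lemma 5. The polynomial
$$\chi\,P_{\alpha\beta}(w)+(1-\chi)(2w-1)$$
is always good and has realizable coefficients. By Lemma 4, its root $r_{\alpha\beta}\in(0,1)$ is realizable. Our list consists of $T$ and all the functions $\alpha+(\beta-\alpha)r_{\alpha\beta}$.

Let $y$ be a real root of a nonzero $P$, and suppose $y$ is not among the values of $T$. Let $I$ be the interval between the nearest values of $T$ on either side of $y$. Since $P$ is nonconstant, $P'$ is a nonzero polynomial, so it has no root in the interior of $I$. Likewise, $P''$ is either identically zero or has no root there.

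Thus $P$ is strictly monotone on $I$, and it is convex or concave on $I$. Name the endpoints $\alpha,\beta$ so that $P(\alpha)<0<P(\beta)$. Then $P_{\alpha\beta}$ is good, and $y=\alpha+(\beta-\alpha)r_{\alpha\beta}$. ∎

*Proof of Theorem A.* Take $\theta=\min\{\rho,1\}$. The graph $G$ of $f$ is a Boolean combination of finitely many sets $\{P_i(a,y)>0\}$.

For each $a$, the value $f(a)$ is a root of some $P_i(a,\cdot)$ that is not the zero polynomial. Otherwise every $P_i(a,\cdot)$ would have constant sign near $f(a)$, and the fibre of $G$ over $a$ would contain an interval.

By Lemma 6, there are therefore realizable functions $g_1,\dots,g_J$ whose values at each $a$ include $f(a)$. Then
$$f(a)=\frac{\sum_j\mathbf 1_G(a,g_j(a))\,g_j(a)}{\sum_j\mathbf 1_G(a,g_j(a))},$$
and the denominator is at least $1$. By Lemmas 3 and 5, $f$ is realizable. This gives (b), and it gives (a) for the species introduced so far.

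It remains to add $X^\pm$ and $Z^\pm$. Let $g$ be $f$ or $-f$. By what we have proved and by Lemma 3(b), we can produce a fast signal $u$ and a fast single species $v$ with
$$(u^*,v^*)=\begin{cases}(1,\ g(a^*))&\text{if }g(a^*)>0,\\(-1,\ 1)&\text{otherwise.}\end{cases}$$
Add single species $Z$ and $X$ with
$$\dot z=z(u-z),\qquad\dot x=vz-x .$$
The reactions for $Z$ are $U^++Z\to U^++2Z$, $\ U^-+Z\to U^-$ and $2Z\to Z$. There are three cases.

- If $z(0)=0$, then $z\equiv0$ and $x\to0$.
- If $z(0)>0$ and $u^*=1$, then $\zeta=1/z$ satisfies $\dot\zeta=1-u\zeta$. By Lemma 1, $\zeta$ is fast with limit $1$, and hence so is $z$.
- If $z(0)>0$ and $u^*=-1$, then $z(t)\le z(0)\exp\int_0^tu=O(e^{-t})$.

In every case $z$ and $x$ converge, which completes (a). In the last two cases $vz$ is fast with limit $\max\{g(a^*),0\}$, and by Lemma 1 so is $x$. This proves (c). ∎

## 6. Proof of Theorem B

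In this section and the next, we write a general mass-action system as
$$\dot z_i=F_i(a,z)=p_i(a,z)-z_i\,q_i(a,z),\qquad1\le i\le N, \tag{6}$$
where the polynomials $p_i$ and $q_i$ have nonnegative coefficients.

(a) Regard $y=y^+-y^-$ as a linear function of $z$, and let $\mathcal D=\sum_iF_i\,\partial/\partial z_i$. By Hilbert's basis theorem,
$$\mathcal Z=\{(a,z):\ \mathcal D^ky=0\text{ for all }k\ge1\}$$
is defined by finitely many polynomial equations over $\mathbb Q$.

Solutions are analytic in time. So $(a,z)\in\mathcal Z$ exactly when $y$ is constant along the solution starting at $z$. For $a\in D$ and $z\ge0$, this constant must be $f(a)$.

For every $a\in D$ there is such a $z$. Indeed, the $\omega$-limit set of a bounded solution is nonempty and invariant, and $y=f(a)$ on it.

Hence the graph of $f$ is the image of $\mathcal Z\cap(D\times\mathbb R^N_{\ge0})$ under the map $(a,z)\mapsto(a,y(z))$. It is semialgebraic by Tarski–Seidenberg.

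(b) Suppose $X$ is such a species. Take $a=b=1$, and start at a point of an $\omega$-limit set. Along this solution, $x\equiv0$. Let $S$ be the set of species that vanish identically along it.

By (6), a concentration that is once positive stays positive. So all species outside $S$ are positive at large times. For $i\in S$ we have $p_i\equiv0$ along the solution, so every monomial of $p_i$ contains a species of $S$.

The face $\{z_i=0\text{ for all }i\in S\}$ is therefore invariant for every input. With input $(2,1)$ and the same initial state, we again have $x\equiv0$. This contradicts $x\to1$. ∎

## 7. Proof of Theorem C

Treat the inputs as state variables with $\dot a=0$. Write $y=(a,z)$ and $G=(0,F)$, and let $\varphi_t$ be the flow of $G$. The output error is $h(y)=x-f(a)$.

We first show that, at a typical limit point, the derivative of $h$ vanishes in every slow direction. No hyperbolicity or isolation of the equilibrium is assumed.

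**Step 1: locally uniform convergence.** For positive integers $j$ and $T$, let $A_{j,T}$ be the set of $y\in\Omega$ such that, for all $t\ge T$,
$$\|\varphi_ty-\varphi_Ty\|_\infty\le1/j\qquad\text{and}\qquad|h(\varphi_ty)|\le e^{-(\sigma-1/j)t}.$$
These sets are closed in $\Omega$, and for each fixed $j$ they cover $\Omega$. By Baire's theorem,
$$\Omega_0=\bigcap_j\bigcup_T\operatorname{int}A_{j,T}$$
is dense in $\Omega$. The desired inequalities are closed conditions on $a$, so it suffices to prove them on $\Omega_0$.

Fix $y_0=(a,z_0)\in\Omega_0$. Its limit $\bar y$ is an equilibrium. Put $J=DG(\bar y)$ and $\ell=Dh(\bar y)$.

Split $\mathbb R^{n+N}=V_s\oplus V_f$ into the real spectral subspaces of $J$ for $\operatorname{Re}\lambda>-\sigma$ (slow) and $\operatorname{Re}\lambda\le-\sigma$ (fast). The first $n$ rows of $J$ vanish, so $\dim V_f\le N$.

Choose $0<\gamma_1<\gamma_2<\sigma$ such that all slow eigenvalues have real part greater than $-\gamma_1$. Using the Jordan form, choose an inner product with $V_s\perp V_f$ and
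$$\langle Jv,v\rangle\ge-\gamma_1|v|^2\ \text{ on }V_s,\qquad\langle Jv,v\rangle\le-\gamma_2|v|^2\ \text{ on }V_f .$$

**Step 2: $\ell$ vanishes on $V_s$.** Fix $\varepsilon\in(0,1)$, and let $\eta=\varepsilon(\gamma_2-\gamma_1)/5$. Choose a ball $\mathcal B$ about $\bar y$ on which $\|DG-J\|\le\eta$ and $\|Dh-\ell\|\le\varepsilon$.

Take $j$ large, and take $T$ with $y_0\in\operatorname{int}A_{j,T}$. For $y$ near $y_0$ and $t\ge T$, we have $\|\varphi_ty-\bar y\|_\infty\le3/j$. The map $\varphi_T$ is a local diffeomorphism. So there is a closed ball of some radius $r>0$ about $y_1=\varphi_Ty_0$ whose points $y$ all satisfy
$$\varphi_ty\in\mathcal B,\qquad|h(\varphi_ty)|\le e^{-\gamma_2t}\qquad(t\ge0). \tag{7}$$

For $v\in V_s$ with $|v|=r$, let
$$d(t)=\varphi_t(y_1+v)-\varphi_t(y_1),$$
with components $d_s\in V_s$ and $d_f\in V_f$. Then $d(t)\ne0$ and $|\dot d-Jd|\le\eta|d|$.

In the cone $|d_f|\le\varepsilon|d_s|$ we have $|d|\le2|d_s|$, and hence
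$$\frac{d}{dt}\log|d_s|\ge-\gamma_1-2\eta .$$
On the boundary $|d_f|=\varepsilon|d_s|$ we also have
$$\frac{d}{dt}\log|d_f|\le-\gamma_2+\frac{2\eta}{\varepsilon}<-\gamma_1-2\eta .$$
Thus $d(t)$ never leaves the cone, and
$$|d_s(t)|\ge r\,e^{-(\gamma_1+2\eta)t}. \tag{8}$$

For each $t$, consider the map $v\mapsto d_s(t)/|d_s(t)|$ from the sphere of radius $r$ in $V_s$ to the unit sphere of $V_s$. Varying $t$ gives a homotopy to $v\mapsto v/r$, so this map is surjective.

Given a unit vector $e\in V_s$ and a time $t$, choose $v$ with $d_s(t)=|d_s(t)|\,e$. By (7) and the mean value inequality,
$$2e^{-\gamma_2t}\ge|\ell\,d(t)|-\varepsilon|d(t)|\ge|d_s(t)|\,\big(|\ell e|-\varepsilon\|\ell\|-2\varepsilon\big).$$
Since $\gamma_1+2\eta<\gamma_2$, using (8) and letting $t\to\infty$ gives $|\ell e|\le\varepsilon(\|\ell\|+2)$. As $\varepsilon$ is arbitrary, $\ell e=0$.

**Step 3: a formula for the gradient.** Let
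$$\Pi=\prod_\lambda(I-J/\lambda),$$
where $\lambda$ runs over the fast eigenvalues with multiplicity. There are at most $N$ factors, and each has $|\lambda|\ge\sigma$.

By Cayley–Hamilton, $\Pi$ annihilates $V_f$. It also maps $V_s$ into $V_s$. Step 2 therefore gives $\ell\Pi=0$.

Now $\ell=e_x^{\mathsf T}-(\nabla f(a),0)$, where $e_x$ is the coordinate vector of $X$. Moreover $(\nabla f(a),0)J=0$, because the first $n$ rows of $J$ vanish. Hence
$$(\nabla f(a),0)=e_x^{\mathsf T}\Pi. \tag{9}$$

**Step 4: the bounds.** Let $|J|$ be the matrix of absolute values of the entries of $J$. Suppose a nonnegative vector $w$ satisfies $|J|w\le Kw$ entrywise, for some $K\ge0$. Then $|\Pi|w\le(1+K/\sigma)^Nw$, and (9) gives
$$\sum_{i=1}^n|\partial_if(a)|\,w_i\le(1+K/\sigma)^Nw_x. \tag{10}$$

First take $w=(1,\dots,1)$. The entries of $J$ are polynomials in $\bar y$ of degree at most $m-1$, so we may take $K=CM^{m-1}$. This gives the first inequality of the theorem.

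Next take $w=\bar y=(a,\bar z)$. Apply Euler's identity to each monomial in (6), and use the equilibrium relation $p_i(\bar y)=\bar z_iq_i(\bar y)$. In the row of $z_i$, after increasing $C$ if necessary,
$$(|J|\bar y)_{z_i}\le m\big(p_i(\bar y)+\bar z_iq_i(\bar y)\big)=2m\,q_i(\bar y)\,\bar z_i\le CM^{m-1}\bar z_i .$$
The input rows of $J$ are zero. So (10) applies with $w_x=f(a)$, which gives the second inequality. ∎

## 8. Scope

As in [1], speed is an asymptotic rate. The constants in the error bounds depend on the input and the initial state. For discontinuous $f$ this is unavoidable, since the state at a finite time depends continuously on a constant input. In our construction, auxiliary species can converge slowly, and the transient in Lemma 3 can be long when $u^*$ is small but nonzero. We have not tried to minimize the number of species.

We also retain the assumption of [1] that rate constants are exact. Known but unequal constants can be compensated by giving each reaction a private catalyst, at concentration equal to the reciprocal of its rate constant. This costs a third reactant.

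Theorem C assumes that all species converge. It does not decide whether auxiliary species that oscillate forever could give fast subtraction with uniformly bounded concentrations.
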